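\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Aut}{\textnormal{Aut}}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subseteq}

\begin{document}

\title{A classification of path-transitive digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A digraph is path-transitive if its automorphism group is transitive on the finite induced paths of each isomorphism type. We classify the infinite connected path-transitive digraphs that have more than one end or are locally finite, up to two kinds of building blocks when the degree is infinite. The locally finite ones are connected-homogeneous unless they are built from a Paley tournament or from a projective plane of order $2$ or~$3$.
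\end{abstract}

\section{Introduction}

A digraph is \emph{connected-homogeneous}, or \emph{C-homogeneous}, if all isomorphisms between its finite connected induced subdigraphs extend to automorphisms. The connected C-homogeneous digraphs are known
\begin{itemize}
\item if they have more than one end, by Hamann and Hundertmark \cite{HH}, who completed work of Gray and M\"oller \cite{GM},
\item if they are locally finite, by Hamann \cite{H1},
\item if they are countable, by Hamann \cite{H2}.
\end{itemize}
We show that in the first two cases, for infinite digraphs, a small part of this symmetry already determines the structure. Call a digraph \emph{path-transitive} if for any two isomorphic finite induced paths \emph{some} automorphism maps one onto the other. The edges of a path may be directed arbitrarily. Thus we ask nothing about subdigraphs other than paths, and we do not ask that a given isomorphism extends.

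Our main result, Theorem~\ref{thm_Main}, classifies the infinite connected path-transitive digraphs, of any cardinality, that have more than one end or are locally finite. These are precisely the ones that can be disconnected by deleting finitely many vertices. Each of them is C-homogeneous or is glued together at cut vertices from copies of one tournament or one bipartite digraph, and we characterize the tournaments and bipartite digraphs that can be used. In the locally finite case we list them all (Corollary~\ref{cor_LocFin}).

As a consequence, the list of \cite{HH} stays the same if isomorphic finite connected induced subdigraphs are only required to lie in a common orbit (Corollary~\ref{cor_Set}). For undirected graphs with more than one end the analogous statement is due to Hamann and Pott \cite{HP}, and there distance-transitivity is already enough. This suggests replacing the induced paths by geodesics, or bounding their length. In Section~\ref{sec_Final} we prove that neither is possible.

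For digraphs with more than one end we use, like \cite{HH}, the structure trees of Dunwoody and Kr\"on \cite{DK}. Our study of the action on such a tree develops arguments of Seifter \cite{S} and of \cite[Section~3]{GM} for locally finite digraphs. The other main tool is to change the last few vertices of a long induced path, a device that also occurs in \cite{HH} and, for one end, in \cite{H1}. We use that the digraphs listed in \cite{GM,HH} are C-homogeneous, but the proof of Theorem~\ref{thm_Main} does not use that any earlier list is complete.

\section{Basics}

\subsection{Digraphs}

A digraph $D=(VD,ED)$ has no loops and at most one edge between any two vertices. We write $N^+(x)$, $N^-(x)$, $N(x)$ for the sets of out-neighbors, in-neighbors and all neighbors of~$x$, and $N[x]=N(x)\cup\{x\}$. Two neighbors of $x$ are \emph{alike} if both lie in $N^+(x)$ or both in $N^-(x)$. Walks, paths, cycles, triangles, the distance~$d$, connectedness and ends refer to the underlying undirected graph. A \emph{geodesic} is a shortest path between two vertices.

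An inner vertex of a walk, or any vertex of a closed walk, is a \emph{turn} if its two neighbors on the walk are alike, and \emph{straight} otherwise. A walk without straight vertices is \emph{alternating}. The straight vertices divide a non-alternating cycle into \emph{segments}.

Lying on a common alternating walk is an equivalence relation on~$ED$. The edges of one class, with their endvertices, form a \emph{reachability digraph} \cite{CPW}. Let $\Delta^+(x)$ be the one containing the edges leaving~$x$ and $\Delta^-(x)$ the one containing the edges entering~$x$. If $D$ is edge-transitive, they are all isomorphic to one digraph $\Delta(D)$. A digraph is \emph{bipartite} if each vertex is a source or a sink; the sources and the sinks are its two \emph{sides}. If $\Delta^+(x)\ne\Delta^-(x)$ for all~$x$, then all reachability digraphs are bipartite.

\subsection{Induced paths}

A digraph is \emph{path-homogeneous} if every isomorphism between finite induced paths of positive length extends to an automorphism. In the definition of path-transitivity we do include paths of length~$0$. So path-transitive digraphs are vertex- and edge-transitive, and we denote their out- and in-degree by $d^+$ and~$d^-$. The \emph{type} of a walk is the sequence of the directions of its edges.

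\begin{lem}\label{lem_Paths}
Let $x_0\dots x_n$ and $y_0\dots y_n$ be induced paths of the same type in a path-transitive digraph.
\begin{enumerate}[(i)]
\item We have $d(x_0,x_n)=d(y_0,y_n)$. If $n$ is odd or the paths are directed, then some automorphism maps $x_i$ to $y_i$ for all~$i$.
\item If $z$ is a common neighbor of $x_0$ and $x_n$, then there is a walk $y_0z'y_n$ of the type of $x_0zx_n$ or of $x_nzx_0$. These two types agree if $z$ is a turn.
\end{enumerate}
\end{lem}

\begin{proof}
Some automorphism maps $x_i$ to $y_i$ for all $i$, or $x_i$ to $y_{n-i}$ for all~$i$. The second map would reverse an edge if $n$ is odd, or if $n\ge1$ and the paths are directed.
\end{proof}

\begin{lem}\label{lem_Easy}
Let $D$ be an infinite connected path-transitive digraph.
\begin{enumerate}[(i)]
\item If $D$ contains a triangle, then every neighbor $u$ of a vertex $x$ is adjacent to some $w\in N(x)$ such that $u$ and $w$ are not alike.
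\item If $D$ is not a tree, then $d^+,d^-\ge2$.
\end{enumerate}
\end{lem}

\begin{proof}
Every triangle has a straight vertex, so (i) follows from edge-transitivity. Suppose that $D$ has a cycle and, say, $d^+=1$. Then all cycles are directed, every edge lies on one, and two cycles that meet coincide. So $D$ is a single cycle, although it is infinite.
\end{proof}

\subsection{Structure trees}

Let $\Gamma$ be a connected graph with more than one end. A \emph{minimum separator} is a vertex set that separates two ends and has least size among all such sets. The following theorem goes back to \cite{DK}. In this form it is given by Lemmas 2.3 and 2.8 and Theorem~3.2 of \cite{CHM}.

\begin{thm}\label{thm_Tree}
Suppose that for every minimum separator $S$, each vertex of $S$ has a neighbor in each component of $\Gamma-S$. Then $\Gamma$ has an $\Aut(\Gamma)$-invariant tree-decomposition with at least one edge such that each edge of the tree induces a separation of two ends whose separator is a minimum separator.\qed
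\end{thm}

The hypothesis is verified by the usual counting of corners, cf.\ \cite{DK}.

\begin{lem}\label{lem_Full}
If $\Gamma$ is vertex-transitive, then it satisfies the hypothesis of Theorem~\ref{thm_Tree}.
\end{lem}

\begin{proof}
Let $C$ be a component of $\Gamma-S$ and let $S'$ be a minimum separator that meets~$C$. Both $S$ and $S'$ partition the ends non-trivially, so some two ends $\omega_1,\omega_2$ are separated by both. Let $A_i$ and $B_i$ be the components of $\Gamma-S$ and $\Gamma-S'$ containing~$\omega_i$. Each of the two sets $(S\cap B_i)\cup(S\cap S')\cup(S'\cap A_i)$ separates $\omega_1$ from $\omega_2$, so their sizes add up to at least $|S|+|S'|$. This forces $S'\sub A_1\cup A_2\cup S$. Hence $C$ is $A_1$ or $A_2$. Its neighborhood separates two ends and is therefore all of~$S$.
\end{proof}

\subsection{Some families of digraphs}

As in \cite{HH}, we write $T_{\kappa,\lambda}$, $C_{2m}$, $K_{\kappa,\lambda}$ and $CP_\kappa$ for the bipartite digraphs whose underlying graphs are a semi-regular tree, a cycle, a complete bipartite graph, and $K_{\kappa,\kappa}$ without a perfect matching. The digraph $\Pi_q$ has an edge from each point of the projective plane $PG(2,q)$ to each line through it. For a prime power $q\equiv3\pmod4$, the \emph{Paley tournament} $P_q$ has vertex set $\mathbb F_q$ and an edge $xy$ whenever $y-x$ is a non-zero square.

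Let $T$ be an edge-transitive tournament on at least three vertices. It contains a directed path of length~$2$, so it is vertex-transitive. The digraph $X_\lambda(T)$ is a union of copies of $T$ in which each vertex lies in $\lambda$ copies. For a connected edge-transitive bipartite digraph $\Delta$ with at least one edge, $DL(\Delta)$ is a union of copies of $\Delta$ in which each vertex is a source of one copy and a sink of one other \cite{CPW}. In both cases we call the copies \emph{pieces} and require the incidence graph of vertices and pieces to be a tree.

The digraph $\Z[\overline{K}_k]$ has vertex set $\Z\times\{1,\dots,k\}$ and all edges from level $i$ to level $i+1$. For $m\ge2$, let $M'(2m)$ be the line digraph of $DL(C_{2m})$. For a cardinal $\kappa\ge3$ and an integer $m\ge2$, take a tree $I$ with bipartition $U\cup W$ and with degrees $m$ in $U$ and $\kappa$ in~$W$. Let $\sigma$ permute the edges at each $u\in U$ cyclically. The digraph $M(\kappa,m)$ has vertex set $EI$ and an edge from $x$ to $\sigma(y)$ whenever $x\ne y$ have a common endvertex in~$W$.

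\begin{thm}[\cite{GM,HH}]\label{thm_Known}
The digraphs $\Z[\overline{K}_k]$, $M(\kappa,m)$ and $M'(2m)$ are C-homogeneous.\qed
\end{thm}

A \emph{bowtie digraph} is a connected edge-transitive digraph in which every $N[x]$ induces two directed triangles with only $x$ in common. Such digraphs occur in \cite{H1} as quotients of $X_2(P_3)$. They are C-homogeneous. Indeed, given a neighbor $y$ of~$x$, any other neighbor $z$ of $x$ is determined by the direction of its edge to $x$ and by whether it is adjacent to~$y$. So an isomorphism between connected induced subdigraphs that agrees with an automorphism on one edge agrees with it everywhere.

\section{Local structure}

In this section $D$ is a connected path-transitive digraph with more than one end. We write $[s,t]$ for the path between two vertices of a tree.

\begin{lem}\label{lem_Phi}
The group $\Aut(D)$ acts on a tree $\cT$, and there is an equivariant map $\varphi\colon VD\to V\cT$ with the following properties.
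\begin{enumerate}[(i)]
\item Every vertex $x$ has two neighbors whose images lie in distinct components of $\cT-\varphi(x)$.
\item For every edge $e$ of $\cT$, some finite set $S_e\sub VD$ meets all edges $xy$ of $D$ with $e\in[\varphi(x),\varphi(y)]$.
\end{enumerate}
\end{lem}

\begin{proof}
Take the tree-decomposition of Theorem~\ref{thm_Tree}, with tree $\cT$ and separators~$S_e$. Let $\cT_x$ be the subtree of nodes whose parts contain~$x$. By vertex-transitivity it has an edge. For every edge $e$ of $\cT_x$ and each component of $\cT-e$, there is a $u\in N(x)$ with $\cT_u$ inside that component. So if $\cT_x$ contains a path of length $n\ge1$, then there is an induced path $uxw$ with $d(\cT_u,\cT_w)\ge n$. As there are only three isomorphism types of such paths, $n$ is bounded.

Subdivide every edge of $\cT$ once and let $\varphi(x)$ be the central vertex of~$\cT_x$. At least two edges of $\cT_x$ are incident with $\varphi(x)$, which gives~(i). For adjacent $x,y$ the subtrees $\cT_x$ and $\cT_y$ meet, so each edge of $[\varphi(x),\varphi(y)]$ lies in one of them. This gives~(ii).
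\end{proof}

The paths $[\varphi(x),\varphi(y)]$ with $xy\in ED$ have a common length $r>0$. The \emph{overlap} of $u,w\in N(x)$ is the length of $[\varphi(x),\varphi(u)]\cap[\varphi(x),\varphi(w)]$. For induced paths $uxw$ it depends only on the type. Having positive overlap is an equivalence relation on $N(x)$, with at least two classes by Lemma~\ref{lem_Phi}\,(i).

\begin{lem}\label{lem_Triangle}
If $D$ contains a triangle, then $D\cong X_\lambda(T)$ for a cardinal $\lambda\ge2$ and an edge-transitive tournament $T$ on at least three vertices.
\end{lem}

\begin{proof}
Adjacent neighbors of $x$ have overlap $r/2$ and thus lie in the same class. By Lemma~\ref{lem_Easy}\,(i), every class meets both $N^+(x)$ and $N^-(x)$. Using two classes we find induced paths $uxw$ of each type with overlap~$0$. So all induced paths of length $2$ have overlap~$0$. Hence every class is a tournament. Moreover $D$ has no induced cycle of length at least~$4$, as this would give a closed walk in $\cT$ without backtracking.

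A shortest path in $D-x$ between distinct classes would form such a cycle with~$x$. So $x$ separates the classes. Therefore no block of $D$ contains an induced path of length~$2$, and the blocks are tournaments. The assertion follows by vertex- and edge-transitivity.
\end{proof}

\begin{lem}\label{lem_Reach}
Let $D$ be triangle-free and not a tree. Then $D$ has no directed cycle and all directed paths are induced. For every vertex $x$ we have $\Delta^-(x)\ne\Delta^+(x)$, and $\varphi(x)$ is determined by the pair $(\Delta^-(x),\Delta^+(x))$.
\end{lem}

\begin{proof}
If one in-neighbor and one out-neighbor of $x$ had positive overlap, then all would, and $N(x)$ would be a single class. So their overlap is~$0$. Hence the endvertices of a directed walk of length $n$ have images at distance $nr$, which proves the first assertion.

By Lemma~\ref{lem_Easy}\,(ii) we may let $a$ be the overlap of two distinct out-neighbors and $b$ that of two distinct in-neighbors. Concatenate the paths $[\varphi(x),\varphi(y)]$ along the edges of a cycle of $D$ and cancel the overlaps of consecutive paths. Each path loses at most $a+b$ edges. If $a+b<r$, then a non-trivial closed walk without backtracking remains. Thus $a+b\ge r$.

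For $xy\in ED$ let $\mu(xy)$ be the vertex of $[\varphi(x),\varphi(y)]$ at distance $a$ from $\varphi(x)$. Its distance from $\varphi(y)$ is at most~$b$. So $\mu$ agrees on edges with a common tail and on edges with a common head, and it is constant on each reachability digraph. The path from $\mu(\Delta^+(x))$ to $\mu(\Delta^-(x))$ has length $r$ and reaches $\varphi(x)$ after $a$ steps. This proves the second assertion.
\end{proof}

Let us call an infinite connected path-transitive digraph \emph{untangled} if it has no triangle and no directed cycle, satisfies $\Delta^-(x)\ne\Delta^+(x)$ for all $x$, and has the following property.
\begin{itemize}
\item[(U)] Two vertices at distance $2$ in one reachability digraph lie together in no other reachability digraph.
\end{itemize}

\begin{lem}\label{lem_Untangled}
Let $D$ be triangle-free and not a tree. Then $D$ is untangled or $D\cong\Z[\overline{K}_k]$ for an integer $k\ge2$.
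\end{lem}

\begin{proof}
Suppose that (U) fails. Reversing all edges if necessary, we may assume that some two vertices $x,y$ with a common out-neighbor satisfy $\Delta^-(x)=\Delta^-(y)$. By path-transitivity all such pairs do. So the sources of any reachability digraph are all sinks of a single other one, and $\varphi$ is constant on them by Lemma~\ref{lem_Reach}.

We first find two distinct vertices with the same in-neighborhood. Let $X_0$ be the set of sources of $\Delta^+(x)$. All edges entering $X_0$ lie in $\Delta^-(x)$, so they give the same path in~$\cT$. By Lemma~\ref{lem_Phi}\,(ii) a finite set $S$ meets all of them. If $X_0$ is infinite, then infinitely many vertices have their in-neighborhood in~$S$, and we are done.

If $X_0$ is finite, then its pointwise stabilizer has finite index in the stabilizer of~$x$. The latter is transitive on the at least $2^n$ directed paths of length $n$ from~$x$, for every~$n$. Hence some automorphism $\alpha$ fixes $X_0$ pointwise and moves a vertex in one of the sets $X_{i+1}=\bigcup_{v\in X_i}N^+(v)$. By induction, each $X_i$ is a union of source sets of reachability digraphs, so all in-neighbors of vertices in $X_{i+1}$ lie in~$X_i$. Choose $i$ minimal such that $\alpha$ moves some $y\in X_{i+1}$. Then $N^-(y^\alpha)=N^-(y)$.

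By path-transitivity, any two vertices with a common in-neighbor now have the same in-neighborhood, so $\Delta(D)$ is complete bipartite. Two distinct vertices of $X_0$ thus have a common in-neighbor and the same out-neighborhood. Again this carries over to all pairs with a common in-neighbor. So the sinks of each reachability digraph are exactly the sources of another. As there is no directed cycle, $D\cong\Z[\overline{K}_k]$, and $k$ is finite because $D$ has more than one end.
\end{proof}

\section{Untangled digraphs}

In this section $D$ is untangled; we assume nothing about its ends. Note that if a closed walk visits some straight vertex only once, then it contains a non-alternating cycle.

\begin{lem}\label{lem_DL}
If every cycle of $D$ is alternating, then $D\cong DL(\Delta(D))$.
\end{lem}

\begin{proof}
Otherwise the incidence graph of vertices and reachability digraphs has a cycle $x_1\Delta_1\dots x_n\Delta_n$. Joining $x_i$ to $x_{i+1}$ by a path in $\Delta_i$, cyclically, gives a closed walk that visits $x_1$ only once, as a straight vertex.
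\end{proof}

From now on assume that $D$ has a non-alternating cycle, and let $\ell\ge4$ be the least length of one. Then $d^+,d^-\ge2$, and:
\begin{itemize}
\item[(M)] No closed walk of length less than $\ell$ has a straight vertex that it visits only once.
\end{itemize}
In particular, a geodesic of a reachability digraph is induced in $D$ if its length is at most $\ell-2$. Every non-alternating cycle has at least two segments, since consecutive segments lie in distinct reachability digraphs.

Let $C=x_0\dots x_{n-1}$ be an induced cycle, numbered in either direction, with a segment $x_0\dots x_t$ in the reachability digraph~$\Delta$. For $1\le j\le\min(t,n-3)$, call a geodesic $x_0y_1\dots y_j$ of $\Delta$ \emph{admissible} if
$$x_{j+2}\dots x_{n-1}x_0y_1\dots y_j$$
is an induced path in~$D$. This path has the type of $C-x_{j+1}$. By Lemma~\ref{lem_Paths}\,(ii) there is then a \emph{closing vertex} $y_{j+1}$, that is, one for which $y_jy_{j+1}x_{j+2}$ has the type of $x_jx_{j+1}x_{j+2}$ or of its reverse.

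\begin{lem}\label{lem_Rigid}
If $x_{t+1}$ is a turn of $C$ and $x_0y_1\dots y_t$ is admissible, then $d_\Delta(x_t,y_t)\ne2$.
\end{lem}

\begin{proof}
With a closing vertex $y_{t+1}$, the walk $x_tx_{t+1}x_{t+2}y_{t+1}y_t$ is alternating, and its first edge is not in~$\Delta$. Now apply~(U).
\end{proof}

\begin{lem}\label{lem_Segments}
Let $C$ be a non-alternating cycle of length~$\ell$. Either $\Delta(D)\cong K_{2,2}$ and all segments of $C$ have length~$2$, or $\Delta(D)\cong CP_\kappa$ with $\kappa\ge3$ and all segments have length~$3$. In both cases $\ell\ge6$.
\end{lem}

\begin{proof}
By (M), the cycle $C$ is induced and its segments are geodesics of their reachability digraphs. Moreover, in the above notation every geodesic $x_0y_1\dots y_j$ of $\Delta$ with $1\le j\le\min(t,\ell-3)$ is admissible. For if some $y_i$ were equal or adjacent to one of $x_{j+2},\dots,x_{\ell-1}$, we would get a closed walk that violates (M) at~$x_0$.

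Suppose that some segment has length~$1$. As $C$ is not directed, there is such a segment $x_0x_1$ for which $x_2$ is a turn. A second neighbor $y_1$ of $x_0$ in $\Delta$ then contradicts Lemma~\ref{lem_Rigid}. So no non-alternating cycle of length $\ell$ has a segment of length~$1$. By (U) this implies $\ell\ge5$.

Let $x_0\dots x_t$ be any segment, so that $2\le t\le\ell-2$. We claim:
\begin{equation}\label{eq_Antipode}
\text{every vertex $y$ with $d_\Delta(x_0,y)=t-1$ is adjacent to $x_t$ in $\Delta$.}
\end{equation}
Take a geodesic $x_0y_1\dots y_{t-1}$ of $\Delta$ ending in~$y$, and a closing vertex~$y_t$. As $\ell\ge5$, this vertex is not on the induced path that it closes. So $x_0y_1\dots y_tx_{t+1}\dots x_{\ell-1}$ is a non-alternating cycle of length~$\ell$. If $y_{t-1}y_tx_{t+1}$ had the type of $x_{t+1}x_tx_{t-1}$, then $y_{t-1}y_t$ would be a segment of length~$1$. Hence it has the type of $x_{t-1}x_tx_{t+1}$. Then the edge between $y$ and $y_t$ lies in~$\Delta$, and $x_t,y_t$ are alike neighbors of $x_{t+1}$. By (U) we have $y_t=x_t$, which proves~\eqref{eq_Antipode}.

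Suppose first that some segment has length~$2$. Applying \eqref{eq_Antipode} in both directions, we see that its endvertices have the same neighbors in~$\Delta$. By path-transitivity $\Delta$ is complete bipartite, so all segments have length~$2$. Their endvertices are alternately sources and sinks, and by Lemma~\ref{lem_Rigid} neither side has a third vertex. Thus $\Delta\cong K_{2,2}$.

Now suppose that all segments have length at least~$3$. Closing vertices for $j=1$ show that every neighbor of $x_0$ in $\Delta$ has distance at most $2$ from $x_3$ in~$\Delta$. So the geodesic $x_3x_2x_1x_0$ of $\Delta$ cannot be prolonged beyond~$x_0$. The same holds for the other segment at~$x_0$, and $x_0$ is a source in one case and a sink in the other. By Lemma~\ref{lem_Paths}\,(i), no geodesic of length $3$ in $\Delta$ can be prolonged at either end. Hence $\Delta$ has diameter $3$ and all segments have length~$3$. By \eqref{eq_Antipode}, each of $x_0,x_3$ is the only non-neighbor of the other on the opposite side of~$\Delta$. Edge-transitivity gives $\Delta\cong CP_\kappa$, with $\kappa\ge3$ as $\Delta$ is connected.
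\end{proof}

Let $s\in\{2,3\}$ be the diameter of $\Delta(D)$. Each reachability digraph is partitioned into \emph{pairs} of vertices at distance $s$ in it. We regard pairs of distinct reachability digraphs as distinct. The pairs are the edges of a $2$-regular multigraph on $VD$, whose components we call \emph{rings}. The straight vertices of the cycle in Lemma~\ref{lem_Segments} form a ring, so every ring is a cycle of length $\ell/s$. Let $I$ be the bipartite multigraph on the rings and the reachability digraphs in which each pair is an edge joining its ring to its reachability digraph.

\begin{lem}\label{lem_ITree}
The multigraph $I$ is a tree.
\end{lem}

\begin{proof}
It is connected because $D$ is. For a pair $p$ of $\Delta$, let $E_p$ be the set of edges of $\Delta$ that meet~$p$. Call a walk \emph{even} if for each $p$ it takes an even number of steps in~$E_p$, and \emph{odd} otherwise. A walk inside $\Delta$ is even if and only if its endvertices lie in the same pair of~$\Delta$. Hence any two vertices of a ring are joined by an even walk.

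Suppose that $I$ has a cycle. In each reachability digraph on it, take a walk between the two pairs that the cycle uses. Linking these by even walks, we obtain an odd closed walk. Let $C=x_0\dots x_{n-1}$ be a shortest one. A shortcut would split $C$ into two shorter closed walks, one of them odd. So $C$ is a cycle whose distances agree with those of~$D$; in particular it is induced. It is not alternating, whence $n\ge\ell\ge6$. Its segments are geodesics of their reachability digraphs, since replacing a segment by another walk in the same reachability digraph changes no parity.

Segments of length $s$ are even, so the least length $t$ of a segment is less than~$s$. As $C$ is not directed, there is a segment $x_0\dots x_t$ of this length for which $x_{t+1}$ is a turn. Let it lie in $\Delta$, and let $p=\{x_0,z\}$ be the pair of $\Delta$ containing~$x_0$.

We show that $z\notin C$. Otherwise $d_\Delta(x_1,z)=s-1\le2$ implies that $C$ contains an $x_1$-$z$-path of length at most~$2$. If it had an edge outside $\Delta$, then together with an $x_1$-$z$-geodesic of $\Delta$ it would violate~(M). So it lies in the segment $x_0\dots x_t$, which is impossible as $t<s$.

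There is a geodesic $x_0y_1\dots y_t$ of $\Delta$ with $d_\Delta(x_t,y_t)=2$: for $t=1$ take a second neighbor of~$x_0$, and for $t=2$ let $y_2$ be a third vertex on the side of $x_0$ in $\Delta\cong CP_\kappa$. By Lemma~\ref{lem_Rigid} it is not admissible. So some $y_i$ is equal or adjacent to some $x_h$ with $t+2\le h\le n-1$, and $x_h\dots x_{n-1}x_0y_1\dots y_i$ yields a closed walk shorter than~$C$. This walk avoids $z$ and visits $x_0$ once. Its only step in $E_p$ is the one from $x_0$ to~$y_1$, so it is odd, a contradiction.
\end{proof}

\begin{thm}\label{thm_Untangled}
Every untangled digraph $D$ is isomorphic to $DL(\Delta(D))$, to an $M(\kappa,m)$, or to an $M'(2m)$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem_DL} we may assume that Lemmas \ref{lem_Segments} and~\ref{lem_ITree} apply. If $\Delta(D)\cong CP_\kappa$, identify each pair with its source, so that $VD=EI$. Let $\sigma$ map the source of each pair to its sink. The cycles of $\sigma$ are the rings, and the edges of $D$ lead from $x$ to $\sigma(y)$ for distinct sources $x,y$ of one reachability digraph. So $D\cong M(\kappa,\ell/3)$.

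If $\Delta(D)\cong K_{2,2}$, let $Q$ have the reachability digraphs as vertices and an edge from $\Delta^-(x)$ to $\Delta^+(x)$ for each $x\in VD$. Then $D$ is the line digraph of~$Q$. The rings partition $EQ$ into alternating cycles of length $\ell/2$, and the tree $I$ is their incidence graph with~$VQ$. So $Q\cong DL(C_{\ell/2})$ and $D\cong M'(\ell/2)$.
\end{proof}

\section{Locally finite digraphs with one end}

In this section $D$ is a connected locally finite path-transitive digraph with exactly one end. It is not a tree, so $d^+,d^-\ge2$. Let $S_n(o)$ be the set of vertices at distance $n$ from~$o$. The first lemma is standard.

\begin{lem}\label{lem_Spheres}
The numbers $|S_n(o)|$ are unbounded.
\end{lem}

\begin{proof}
By compactness there is a geodesic double ray $(x_i)_{i\in\Z}$. For each vertex $v$, the sequence $d(v,x_n)-n$ is non-increasing and bounded, so it has an eventual value $\beta(v)$. As $\beta(x_i)=-i$ and $\beta$ changes by at most $1$ along an edge, $\beta^{-1}(0)$ separates the two tails and must be infinite. Each of its finite subsets lies in $S_n(x_n)$ for large~$n$.
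\end{proof}

For paths $Q,Q'$ starting at $x$, let $F(Q,Q')$ be the union of the sets $N[v]\sm\{x\}$ over all vertices $v\ne x$ of $Q\cup Q'$. The digraph $D-F(Q,Q')$ has finitely many components, exactly one of which is infinite.

\begin{lem}\label{lem_Equidistant}
Let $Q,Q'$ be induced paths of the same type from $x$ to $a$ and to~$a'$. If $x$ and $b$ lie in the same component of $D-F(Q,Q')$, then $d(b,a)=d(b,a')$.
\end{lem}

\begin{proof}
For a shortest $b$-$x$-path $P$ in that component, $PQ$ and $PQ'$ are induced paths of the same type.
\end{proof}

A \emph{fork} at $x$ consists of two distinct alike neighbors $a,a'$ of $x$ such that $x$ lies in the infinite component of $D-F(xa,xa')$. There are only finitely many orbits of paths of length~$2$. So every sufficiently large integer $\rho$ has the following properties, for all distinct alike $a,a'\in N(x)$ and all $o$ with $d(o,x)\ge\rho$.
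\begin{itemize}
\item[(F1)] If some $o$-$x$-path avoids $F(xa,xa')$, then $a,a'$ form a fork at $x$.
\item[(F2)] If $a,a'$ form a fork at $x$, then $d(o,a)=d(o,a')$.
\end{itemize}

\begin{lem}\label{lem_NoFork}
There is no fork.
\end{lem}

\begin{proof}
Suppose that there is one, say of out-neighbors. If its two vertices were adjacent, then the endvertices of every edge would form a fork, and the last edge of a long geodesic would contradict~(F2). So they are not adjacent, and any two non-adjacent out-neighbors of a vertex form a fork. By (F2), a geodesic $v_0v_1\dots$ has no vertex $v_i$ with $i\ge\rho$ and $v_{i-1},v_{i+1}\in N^+(v_i)$. Hence it has at most one turn from $v_\rho$ on, and there are directed geodesics of every length.

The directed geodesics of one length form a single orbit. So each can be prolonged at both ends, and the number of vertices that prolong it forwards depends only on its length. This number is non-increasing. Enlarging~$\rho$, we may assume it to be constant from length $\rho$ on. Then the forward prolongations of a long directed geodesic are those of its last $\rho$ edges. By induction, if $RP$ and $PQ$ are directed geodesics and $P$ has length~$\rho$, then $RPQ$ is a geodesic.

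We claim the following for every path $P$ of length~$\rho$.
\begin{itemize}
\item[($*$)] If $PQ$ and $PQ'$ are directed geodesics of equal length, then their last vertices have distance at most~$4$.
\end{itemize}
Prolong $PQ$ to a directed geodesic double ray $(x_i)$ with $Q=x_0\dots x_j$. For all $n\ge\rho$, also $x_{-n}\dots x_0Q'$ is a geodesic. So the vertices of $F(Q,Q')$ have distance between $n$ and $n+j+1$ from~$x_{-n}$. Thus $F(Q,Q')$ avoids the rays $x_0x_{-1}\dots$ and $x_{j+2}x_{j+3}\dots$. By Lemma~\ref{lem_Equidistant}, the last vertex of $Q'$ has distance $2$ from $x_{j+2}$, which proves~($*$). The same proof works for geodesics that run against the direction of all their edges.

Every out-neighbor of a vertex belongs to a fork at that vertex. So by (F2), a directed geodesic of length at least $\rho$ has at least two forward prolongations. Hence $P$ has at least $2^j$ prolongations by $j$ edges, and by ($*$) they end in a set of bounded size. The number of directed geodesics of length $n$ ending in a given vertex is therefore unbounded. So some directed geodesic of length at least $\rho$ has two backward prolongations, and by (F1) there is a fork of in-neighbors.

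As in the first paragraph, it follows that a geodesic $v_0v_1\dots$ has no turn at all from $v_\rho$ on. By ($*$), its first $2\rho$ edges and its length determine its last vertex up to distance~$4$. This contradicts Lemma~\ref{lem_Spheres}.
\end{proof}

\begin{thm}\label{thm_OneEnd}
Every connected locally finite path-transitive digraph with exactly one end is a bowtie digraph.
\end{thm}

\begin{proof}
Let $n\ge\rho$. By (F1) and Lemma~\ref{lem_NoFork}, each vertex of $S_n(o)$ has at most two neighbors in $S_{n+1}(o)$. If each vertex of $S_{n+1}(o)$ has at least two neighbors in $S_n(o)$, then $|S_{n+1}(o)|\le|S_n(o)|$. So by Lemma~\ref{lem_Spheres} there are $n\ge\rho$ and $x\in S_{n+1}(o)$ such that $x$ has a unique neighbor $y$ in $S_n(o)$. The vertices of $N[x]\sm N[y]$ have no neighbor other than $x$ on an $o$-$x$-geodesic. By (F1) no two of them are alike. Hence $c=|N[x]\sm N[y]|\le2$.

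Let $k=d^++d^-\ge4$. Every edge lies in the same number of triangles, namely $k-1-c$, so $c$ is the same for all ordered pairs of adjacent vertices. A geodesic $x_0x_1x_2x_3$ gives $k+1=|N[x_0]\sm N[x_3]|\le3c$. Thus $c=2$ and $k\le5$. If $k=5$, then $N(x)$ induces a cycle of length $5$ on which the stabilizer of $x$ has an orbit of size~$3$, which is impossible. So $k=4$ and $N(x)$ induces two disjoint edges. By Lemma~\ref{lem_Easy}\,(i) every vertex of every triangle is straight, so all triangles are directed.
\end{proof}

\section{Path-homogeneous bipartite digraphs}

We now determine the bipartite building blocks of finite degree.

\begin{lem}\label{lem_Planes}
The incidence digraph of a finite projective plane of order $q$ is path-homogeneous if and only if $q\le3$. For $n\ge3$, the incidence digraph of points and hyperplanes of $PG(n,q)$ is not path-homogeneous.
\end{lem}

\begin{proof}
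In a plane, the induced paths $p_0l_0p_1l_1p_2l_2p_3$ starting at a point correspond to the ordered quadrangles. Each has $q-2$ induced prolongations~$l_3$, the lines through $p_3$ that miss $p_0,p_1,p_2$.

If $q\le3$, then the plane is $PG(2,q)$. It is self-dual, and its collineations are transitive on ordered quadrangles. Every induced path of length less than $6$ extends to one of length~$6$. In a longer one, each further vertex is determined by the seven before it. So the digraph is path-homogeneous.

If $q\ge4$, then at least two points $p_4$ of $l_3$ lie on none of $l_0,l_1,l_2$. Exactly one of them is collinear with $p_0$ and~$p_2$. This gives two induced paths of the same type in distinct orbits.

In $PG(n,q)$ take a path $p_0l_0\dots p_3$ as above in a plane~$\pi$. Let $W$ be a complement of $\pi$, and replace each $l_i$ by the hyperplane spanned by $l_i$ and~$W$. This is an induced path with coplanar points. Replacing $p_3$ by a third point on a line from $p_3$ to $W$ gives one whose points are not coplanar.
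\end{proof}

Three points of a $2$-design are \emph{non-collinear} if some block contains exactly two of them. We use the theorem of Dembowski and Wagner \cite{DW}: if a symmetric $2$-$(v,k,\lambda)$ design with $\lambda>1$ and $k<v-1$ has an automorphism group that is transitive on ordered non-collinear triples, then it consists of the points and hyperplanes of some $PG(n,q)$ with $n\ge3$.

\begin{thm}\label{thm_Bipartite}
A connected locally finite bipartite digraph $\Delta$ with at least one edge is path-homogeneous if and only if it is a $T_{k,l}$, a $C_{2m}$, a $K_{k,l}$, a $CP_k$, or one of $\Pi_2$ and~$\Pi_3$.
\end{thm}

\begin{proof}
In the first four families all side-preserving isomorphisms between finite connected induced subdigraphs extend \cite[Theorem~4.6]{GM}, and Lemma~\ref{lem_Planes} covers $\Pi_2$ and~$\Pi_3$. Conversely, let $\Delta$ be path-homogeneous and neither a tree, a cycle, nor complete bipartite. Let $g$ be its girth.

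Suppose that $g\ge6$. Every path of length $g-2$ is induced, so its endvertices have a common neighbor. Take a path of length $g-3$ ending in a vertex of degree at least~$3$, prolong it in two ways, and close up both paths. This produces a cycle of length at most~$6$. So $g=6$, and any two vertices on the same side have exactly one common neighbor. Non-adjacent vertices on opposite sides then have equal degree, so all degrees are at least~$3$. Hence $\Delta$ is the incidence digraph of a projective plane, and Lemma~\ref{lem_Planes} applies.

Suppose that $g=4$, and write $N(x,x')=N(x)\cap N(x')$. If $d(x,x')=2$, then $|N(x,x')|$ is at least $2$ and depends only on the side of~$x$. No two vertices have the same neighborhood, as otherwise $\Delta$ would be complete bipartite. Consequently, for any vertex $y_0$ the sets $N(x,x')$ with distinct $x,x'\in N(y_0)$ are not all equal. So there are distinct $x,x',x''\in N(y_0)$ with $N(x,x')\ne N(x',x'')$. These two sets have the same finite size, so neither contains the other, and there is an induced path $xyx'y'x''$. Its endvertices have distance~$2$. As $y_0$ may lie on either side, no path of length $4$ is a geodesic.

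Thus $\Delta$ is finite and is the incidence digraph of a $2$-design whose dual is also a $2$-design. By Fisher's inequality it is symmetric. The ordered non-collinear triples are precisely the triples $(x,x',x'')$ of points on induced paths $xyx'y'x''$, so they form one orbit. By \cite{DW} and Lemma~\ref{lem_Planes} we have $k=v-1$, that is, $\Delta\cong CP_v$.
\end{proof}

\section{The classification}

\begin{lem}\label{lem_Glue}
Let $D$ be $X_\lambda(T)$ or $DL(\Delta)$, and let $f\colon U\to U'$ be an isomorphism between finite connected induced subdigraphs. For each piece $B$ containing an edge of $U$, the digraph $U\cap B$ is connected and is mapped onto $U'\cap B'$ for a piece~$B'$. If each of these restrictions extends to an isomorphism $B\to B'$, then $f$ extends to an automorphism of~$D$.
\end{lem}

\begin{proof}
A path between two vertices of $B$ stays in $B$, so $U\cap B$ is connected. Two edges with a common vertex lie in the same piece if and only if they lie in a triangle, in $X_\lambda(T)$, or form a turn, in $DL(\Delta)$. This is preserved by~$f$, which gives the first assertion.

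The pieces in question meet only in vertices of~$U$, so the extensions fit together. Now continue outwards along the incidence tree. At a vertex $x$ that is already mapped, the unused pieces at $x$ and at its image are equal in number. They can be matched by isomorphisms that respect the image of~$x$, since $T$ is vertex-transitive and $\Delta$ is transitive on each side.
\end{proof}

We can now combine the results of the previous sections.

\begin{thm}\label{thm_Main}
Let $D$ be an infinite connected digraph that has more than one end or is locally finite. Then $D$ is path-transitive if and only if it is isomorphic to one of the following:
\begin{enumerate}[(1)]
\item $X_\lambda(T)$ for a cardinal $\lambda\ge2$ and an edge-transitive tournament $T$ on at least three vertices;
\item $DL(\Delta)$ for a connected path-homogeneous bipartite digraph $\Delta$ with at least one edge;
\item $\Z[\overline{K}_k]$ for an integer $k\ge2$;
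\item $M(\kappa,m)$ for a cardinal $\kappa\ge3$ and an integer $m\ge2$;
\item $M'(2m)$ for an integer $m\ge2$;
\item a bowtie digraph with one end.
\end{enumerate}
All these digraphs are path-homogeneous, and those in (3)--(6) are C-homogeneous.
\end{thm}

\begin{proof}
The digraphs in (1) and (2) are vertex-transitive and path-homogeneous by Lemma~\ref{lem_Glue}; note that an induced path has at most one edge in each tournament. Those in (3)--(6) are C-homogeneous by Theorem~\ref{thm_Known} and the paragraph after it.

Let $D$ be path-transitive. If it is locally finite with one end, apply Theorem~\ref{thm_OneEnd}. Otherwise it has more than one end. If $D$ is a tree, then $D\cong DL(\Delta(D))$. If not, then by Lemmas \ref{lem_Triangle} and~\ref{lem_Untangled} and Theorem~\ref{thm_Untangled} it is as in (1), (3), (4) or~(5), or again $D\cong DL(\Delta(D))$.

It remains to show that a piece $\Delta$ of a path-transitive $DL(\Delta)$ is path-homogeneous. Take two induced paths in $\Delta$ of the same type and positive length. If this length is even, prolong both at their last vertex by an edge of another piece. Lemma~\ref{lem_Paths}\,(i) now yields an automorphism that maps one path to the other vertex by vertex, and it leaves $\Delta$ invariant.
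\end{proof}

\begin{cor}\label{cor_LocFin}
An infinite connected locally finite digraph is path-transitive if and only if it is C-homogeneous or isomorphic to $DL(\Pi_2)$, to $DL(\Pi_3)$, or to $X_\lambda(P_q)$ for an integer $\lambda\ge2$ and a prime power $q\ge7$ with $q\equiv3\pmod4$.
\end{cor}

\begin{proof}
The finite edge-transitive tournaments on at least three vertices are precisely the Paley tournaments \cite{B}. Combine this with Theorems \ref{thm_Main} and~\ref{thm_Bipartite}. By Lemma~\ref{lem_Glue}, the tournament $P_3$ and the first four families of Theorem~\ref{thm_Bipartite} give C-homogeneous digraphs.
\end{proof}

None of the three exceptions occurs in the list of \cite{HH}. So path-transitivity is strictly weaker than C-homogeneity, already for locally finite digraphs with more than one end.

\begin{cor}\label{cor_Set}
Let $D$ be an infinite connected digraph that has more than one end or is locally finite. If any two isomorphic finite connected induced subdigraphs lie in the same orbit of $\Aut(D)$, then $D$ is C-homogeneous.
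\end{cor}

\begin{proof}
We may assume that $D$ is as in (1) or (2) of Theorem~\ref{thm_Main}. By Lemma~\ref{lem_Glue} and edge-transitivity, it suffices to extend an isomorphism $f\colon U\to U'$ between connected induced subdigraphs of one piece, where $VU=\{u_1,\dots,u_n\}$ and $n\ge3$. Attach to $u_i$ and to $f(u_i)$ induced paths of length $2^in$ and of the same type that leave the piece at once. We obtain isomorphic induced subdigraphs, whose leaves are the far ends of these paths. In both, the $i$th and $j$th leaf have distance at least $(2^i+2^j)n$ and less than $(2^i+2^j+1)n$. These distances identify the leaves. So any automorphism mapping one enlarged subdigraph onto the other extends~$f$.
\end{proof}

\section{Final remarks}\label{sec_Final}

We first show that the induced paths in Theorem~\ref{thm_Main} cannot be replaced by geodesics, by subdigraphs of bounded order, or by both together.

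\begin{prop}
For every odd $m\ge5$ there is a connected locally finite digraph with infinitely many ends that is not path-transitive, although all isomorphisms between geodesics, and all isomorphisms between connected induced subdigraphs on at most $m$ vertices, extend to automorphisms.
\end{prop}

\begin{proof}
The cycle $C_{2m}$ has $m$ pairs of opposite vertices, each consisting of a source and a sink. Take a copy for each vertex of the $m$-regular tree, and assign its pairs to the edges at that vertex. Along each edge of the tree identify the two pairs, sources with sinks. Each pair divides the resulting digraph into two halves. The digraph is triangle-free, has a non-alternating cycle, and has reachability digraph $C_{2m}$. So it does not occur in Theorem~\ref{thm_Main}.

Every isomorphism between two copies extends to an automorphism, copy by copy. The reflection of a copy that fixes both vertices of a pair extends to an automorphism that is trivial on the other half.

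A path that leaves a copy and returns to it passes through both vertices of a pair. By considering a pair at least distance, we see that all pairs have distance $m$ and that their geodesics lie in single copies. If $\{x,x'\}$ is a pair, then every neighbor of $x$ has distance $m-1$ from~$x'$. So a geodesic that contains a pair lies in one copy. So does every path isomorphic to it, and the isomorphism extends.

In all other cases the domain $U$ of the given isomorphism $f$ contains no pair. Then $U$ meets each copy in a path or not at all. Order the non-trivial ones among these paths so that each, after the first, meets the union of the earlier ones in a single vertex~$x$. The earlier ones lie in the other half of the pair at~$x$. Hence an automorphism that agrees with $f$ on them also agrees with $f$ on the next path, after a reflection if necessary.
\end{proof}

Two problems remain open here. The first concerns the building blocks of infinite degree in (1) and (2) of Theorem~\ref{thm_Main}, of which we give no list. They include the uncountable homogeneous tournaments and bipartite graphs, which are left unclassified in \cite{HH} as well. The second is to classify the path-transitive digraphs that are finite or have no finite separating set. For these, the classifications in \cite{H1,H2} need the full hypothesis of C-homogeneity, and our theorem does not cover them.

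\end{document}
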